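\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{observation}[equation]{Observation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
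\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Rees}{\mathscr R}
\newcommand{\GR}{{+\mathrm{GR}}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Rationality of Rees algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Results}

Let $R$ be a noetherian domain. A \emph{noetherian filtration} of $R$ is a descending chain of ideals $(I_n)_{n\in\ZZ}$, with $I_n=R$ for $n\le 0$ and $I_mI_n\subseteq I_{m+n}$, whose \emph{Rees algebra} $\Rees:=\bigoplus_{n\ge0}I_nt^n$ is finitely generated over $R$. Its \emph{extended Rees algebra} is $\Rees':=\bigoplus_{n\in\ZZ}I_nt^n$.

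For the powers of an $\fm$-primary ideal in an excellent local domain $(R,\fm)$ of prime characteristic, M.~Koley and M.~Kummini \cite[Theorem~1.1]{KK} proved that $\Rees'$ is $F$-rational if and only if $R$ and $\Rees$ are. One implication is due to N.~Hara, K.-i.~Watanabe and K.-i.~Yoshida \cite{HWY}, who conjectured the other. R.~Ajit and H.~Simper \cite[Theorem~B]{AS} extended the equivalence to all ideals of positive height in $F$-finite local rings. Ajit \cite[Theorem~A]{Aj} proved it for rational singularities over a field of characteristic zero. A mixed characteristic version of the test module formula of \cite{AS} is announced there; we know of no proof of the equivalence in mixed characteristic.

We prove the equivalence with no restriction on the characteristic, the residue fields or the noetherian filtration. Throughout, $\cP$ is one of the properties
\[
\text{BCM-rational},\qquad \text{$+$-rational},\qquad \text{pseudo-rational},
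\]
which are defined in Section~\ref{sec:prelim}. In prime characteristic the first two are the same as $F$-rationality. \emph{When $\cP$ is pseudo-rationality, we assume that the rings have dualizing complexes.}

\begin{theorem}\label{thm:rees}
Let $R$ be an excellent domain and $(I_n)$ a noetherian filtration with $I_1\neq0$. Then $\Rees'$ has $\cP$ if and only if both $R$ and $\Rees$ have $\cP$.
\end{theorem}

The main new cases are BCM-rationality and $+$-rationality in mixed characteristic, and pseudo-rationality outside equal characteristic zero. The non-negative and non-positive parts of $\Rees'$ are $\Rees$ and $R[t^{-1}]$, and we deduce Theorem~\ref{thm:rees} from a statement about arbitrary gradings.

\begin{theorem}\label{thm:graded}
Let $A$ be a $\ZZ$-graded domain, finitely generated over the excellent ring $A_0$, with $A_{>0}\neq0$ and $A_{<0}\ne0$. Then $A$ has $\cP$ if and only if $A_{\ge0}$, $A_0$ and $A_{\le0}$ all have $\cP$.
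\end{theorem}

As applications we treat multigraded rings (Corollary~\ref{cor:fan}), show that an $F$-rational associated graded ring forces $\Rees$ to be BCM-rational (Corollary~\ref{cor:gr}), and extend the two-dimensional theorem of \cite{HWY} to mixed characteristic (Corollary~\ref{cor:dimtwo}).

The proof in \cite{KK} compares local cohomology modules degree by degree, which is possible because the Frobenius map respects gradings. Finite covers and big Cohen--Macaulay algebras do not. Our main step is to show, by a degeneration, that graded finite covers suffice (Proposition~\ref{prop:covers}); this rests on B.~Bhatt's vanishing theorems. BCM-rationality here always refers to \emph{perfectoid} big Cohen--Macaulay algebras, and we make no claim about the variant that allows all of them.

Section~\ref{sec:prelim} collects definitions and local results. Section~\ref{sec:graded} treats local cohomology of graded rings, and the last two sections prove the theorems.

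\section{Preliminaries}\label{sec:prelim}

All noetherian rings are excellent. For a domain $S$, we write $S^+$ for its integral closure in an algebraic closure of its fraction field. Big Cohen--Macaulay algebras are balanced. Local cohomology is computed with \v Cech complexes, on homogeneous generators in the graded case.

\subsection*{Rationality conditions}

\begin{definition}[cf.~\cite{LT,MS}]
Let $(S,\fn)$ be a normal Cohen--Macaulay local ring of dimension $h$. It is \emph{pseudo-rational} if $\HH^h_\fn(S)\to\HH^h_\fn(\RG(W,\cO_W))$ is injective for every proper birational $W\to\Spec S$. Suppose that $S/\fn$ has characteristic $p>0$. Then $S$ is \emph{$+$-rational} if $\HH^h_\fn(S)\to\HH^h_\fn(S^+)$ is injective. It is \emph{BCM-rational} if $\HH^h_\fn(S)\to\HH^h_\fn(B)$ is injective for every perfectoid big Cohen--Macaulay $(\widehat S)^+$-algebra $B$.

A ring is pseudo-rational if all its local rings are. It is $+$-rational, or BCM-rational, if all its local rings of positive residue characteristic are.
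\end{definition}

\begin{remark}\label{rem:known}
In characteristic $p$, both $+$-rationality and BCM-rationality are equivalent to $F$-rationality \cite{Sm94}, \cite[Section~3]{MS}, which implies pseudo-rationality \cite[Theorem~3.1]{Sm97}.

A normal Cohen--Macaulay domain $S$ with a dualizing complex is pseudo-rational if and only if $\HH^0(W,\omega_W)=\omega_S$ for all normal $W$ proper and birational over $S$ \cite[Section~4]{LT}. Equivalently, $\omega_S\subseteq\omega_V$ whenever $V$ is the local ring of a prime divisor on such a $W$. In particular, the property localizes.
\end{remark}

We use the following results of Bhatt \cite{Bh}. For (b), see also the introduction of \cite{Sc}; for (c) in this generality, see \cite[Section~5]{BMP}.

\begin{theorem}\label{thm:bhatt}
Let $(S,\fn)$ be a normal local domain of mixed characteristic $(0,p)$ and dimension $h$.
\begin{enumerate}
\item Every system of parameters $p,x_2,\dots,x_h$ is a regular sequence on $S^+$.
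\item For $W\to\Spec S$ proper and birational, the map from $S$ to the $p$-adic completion of $S^+$ factors through $\RG(W,\cO_W)$. Hence $S$ is pseudo-rational if it is $+$-rational.
\item Let $S$ be complete, $X$ normal, projective and birational over $S$, and $L$ ample on $X$. Let $X^+$ be the absolute integral closure of $X$. Then the local cohomology of $\bigoplus_{n\in\QQ_{\ge0}}\HH^0(X^+,L^n)$, with support in the homogeneous maximal ideal of the section ring of $L$, vanishes in cohomological degrees at most $h$.
\end{enumerate}
\end{theorem}

\subsection*{Mixed characteristic}

In this subsection $(S,\fn)$ is a normal local domain of mixed characteristic $(0,p)$ and dimension $h$. The next definition lets us treat $+$-rationality and BCM-rationality together.

\begin{definition}
For $0\neq c\in S$, put
\[
0^c_S:=\{\eta\in\HH^h_\fn(S)\mid c^{1/k}\eta=0\text{ in }\HH^h_\fn(S^+)\text{ for all }k\ge1\}.
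\]
Say that $S$ is \emph{$c$-rational} if it is Cohen--Macaulay and $0^c_S=0$.
\end{definition}

Thus $1$-rational means $+$-rational, and $c$-rational implies $+$-rational.

\begin{lemma}\label{lem:local}
We have $0^c_S=0^c_{\widehat S}$. If $S$ is $c$-rational, then so is $S_Q$ for every prime $Q$ containing $p$.
\end{lemma}

\begin{proof}
Clearly $0^c_S\subseteq 0^c_{\widehat S}$. For the converse (cf.~\cite{Sm94}), let $\eta\in0^c_{\widehat S}$ and fix $k$. We can write $\eta=[z/x_1\cdots x_h]$, with $z$ and the parameters $x_i$ in $S$, so that $c^{1/k}z=\sum x_ib_i$ for some $b_i\in(\widehat S)^+$. Let $f_i$ be a monic polynomial over $\widehat S$ with root $b_i$. Then
\[
\prod\Bigl(\gamma z-\sum x_i\beta_i\Bigr)=0,
\]
where $\gamma$ runs over the $k$th roots of $c$ and $\beta_i$ over the roots of $f_i$. The product is a polynomial over $S$ in the coefficients of the $f_i$. By Artin approximation \cite{Po}, it also vanishes for some monic polynomials over the henselization of $S$. For each maximal ideal $\mathfrak Q$ of $S^+$, the domain $(S^+)_{\mathfrak Q}$ is henselian and monic polynomials split over it, so one of the factors vanishes there. Hence $c^{1/k}z\in(x_1,\dots,x_h)S^+$, and $\eta\in0^c_S$.

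For the second assertion, let $Q'$ be a minimal prime of $Q\widehat S$. The top local cohomology of $S_Q$ embeds in that of $\widehat S_{Q'}$, so we may assume that $S$ is complete. Since $\HH^h_\fn(S)$ is artinian, $c^{1/k}\colon\HH^h_\fn(S)\to\HH^h_\fn(S^+)$ is injective for some $k$. By local duality, this says that evaluation at $c^{1/k}$ is a surjection $\Hom_S(S',\omega_S)\to\omega_S$ for every finite extension $S'\subseteq S^+$ containing $c^{1/k}$. This condition localizes.
\end{proof}

\begin{discussion}\label{dis:perfd}
We need three facts about perfectoid rings.

(a) Perfectoid rings are reduced. The class is closed under products and under completion along finitely generated ideals containing $p$. Up to $p$-adic completion, it is closed under localizations, tensor products and quotients by compatible systems of $p$-power roots, and it contains $S^+$ \cite[Section~2.1]{CS}.

(b) Over a complete local domain $P$ of mixed characteristic, any set of perfectoid big Cohen--Macaulay $P^+$-algebras admits $P^+$-algebra maps to a single one \cite[Theorem~G]{MS}.

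(c) (Almost purity \cite[Theorem~10.9]{BS}.) Let $\Lambda$ be perfectoid and $g\in\Lambda$. Let $\Lambda'$ be a finite, finitely presented $\Lambda$-algebra with an action of a finite group $\Gamma$ that is Galois after inverting $g$. Then there is a universal perfectoid $\Lambda'$-algebra $D=\Lambda'_\perfd$. The map $D\widehat\otimes^{\mathbf L}_\Lambda D\to\prod_\Gamma D$, $a\otimes b\mapsto(\gamma(a)b)_\gamma$, is an almost isomorphism with respect to the ideal $(g)_\perfd:=\ker(\Lambda\to(\Lambda/g)_\perfd)$.
\end{discussion}

\begin{lemma}\label{lem:noether}
Let $S$ be complete, with Cohen ring $C$. Let $Q$ be a prime such that $p\notin Q$, $\dim S/Q=1$ and $S_Q$ is regular. Then $S$ is finite over a subring $P=C[[x_2,\dots,x_h]]$ such that $S[1/g]$ is \'etale over $P[1/g]$ for some $g\in P\smallsetminus Q$.
\end{lemma}

\begin{proof}
By prime avoidance, choose $x_2,\dots,x_h\in Q$ generating $QS_Q$ such that $p,x_2,\dots,x_h$ is a system of parameters. Choose $y\in Q^2$ outside all other primes of the artinian ring $S[1/p]/(x_2,\dots,x_h)$. The ring
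\[
S':=S[[\lambda_2,\dots,\lambda_h]]/(x_2-\lambda_2y,\dots,x_h-\lambda_hy)
\]
is finite over $C[[\lambda]]$. We claim that its generic fibre is reduced. The map $S[\lambda]\to S[[\lambda]]$ is regular, and hence so is its base change $S[1/y]\to S'[1/y]$. Thus $S'[1/y]$ is reduced. A prime of the generic fibre that contains $y$ contracts to $Q$, and so equals $QS'$ by dimension. The local ring there is a field, since the $x_i-\lambda_iy$ generate $Q$ locally. This proves the claim.

The generic fibre has characteristic zero, so $S'$ is \'etale over $C[[\lambda]]$ after inverting some $\Delta\neq0$. Choose $\mu\in(pC)^{h-1}$ with $\Delta(\mu)\neq0$, and replace $x_i$ by $x_i-\mu_iy$. Then $S[1/p]/(x_2,\dots,x_h)$ is \'etale over $C[1/p]$. So $S$ is unramified over the prime $(x_2,\dots,x_h)P=Q\cap P$. As $P$ is normal and $S$ is a domain, it is \'etale there.
\end{proof}

The next proposition is a form of the comparison between big Cohen--Macaulay closures and extended plus closure in \cite{CLM,HM}. We include a proof because we need a specified multiplier and arbitrary residue fields. The first half is O.~Gabber's construction; for the use of varying Noether normalizations, compare \cite[Section~5]{MS}.

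\begin{proposition}\label{prop:test}
Let $0\ne c\in pS$ be such that $S[1/c]$ is regular. Then $\eta\in\HH^h_\fn(S)$ lies in $0^c_S$ if and only if it vanishes in $\HH^h_\fn(B)$ for some perfectoid big Cohen--Macaulay $(\widehat S)^+$-algebra $B$. In particular, $S$ is BCM-rational if and only if it is $c$-rational.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local} we may assume that $S$ is complete. The $\fn$-adic completion $B_0$ of $S^+$ is a perfectoid big Cohen--Macaulay algebra.

Suppose that $\eta\in0^c_S$. Put $w=(c^{1/k})_k\in\prod_kB_0$, and let $B$ be the $\fn$-adic completion of $(\prod_kB_0)[1/w]$. If $B=0$, there is an $m$ with $c^{m/k}\in\fn S^+$ for all $k$. A real valuation of $S^+$ that is positive on $\fn$ shows that this is impossible. So $B$ is a perfectoid big Cohen--Macaulay algebra. Represent $\eta$ by $z\in S$ modulo a parameter ideal $\bx$. Then $wz\in\bx\prod_k B_0$, so $\eta$ vanishes in $\HH^h_\fn(B)$.

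Conversely, suppose that $\eta$ vanishes in $\HH^h_\fn(B)$. Let $\fc$ be the set of $g\in S$ all of whose roots kill $\eta$ in $\HH^h_\fn(S^+)$, and let $\fa\subseteq S^+$ be generated by these roots. The $p$-adic completion of $S^+/\fa$ is reduced, so $\sqrt\fa\subseteq\fa+p^lS^+$ for every $l$. Since a power of $p$ kills $\eta$, it follows that $\fc$ is a radical ideal. Assume that $c\notin\fc$, and let $Q\supseteq\fc$ be maximal among the primes not containing $c$. Then $\dim S/Q=1$, and Lemma~\ref{lem:noether} provides $P$ and $g\notin Q$. We reach a contradiction by showing that $g\in\fc$.

Let $S_1\subseteq S^+$ be the normalization of $S$ in the Galois closure of its fraction field over that of $P$, with group $\Gamma$. Then $S_1[1/g]$ is \'etale over $P[1/g]$. Represent $\eta$ by $z$ modulo $\bx=(p^l,x_2^l,\dots,x_h^l)$, so that $z\in\bx B$. Lift each $\gamma\in\Gamma$ to $S^+=P^+$, twist $B$ by the inverse of the lift, and apply \ref{dis:perfd}(b). In this way we may assume that $\gamma(z)\in\bx B$ for all $\gamma$. After completing, $B$ is a $B_0$-algebra.

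Let $P_\infty\subseteq S^+$ be obtained from $P$ by adjoining compatible $p$-power roots of $p$, of the $x_i$, and of lifts to $C$ of a $p$-basis of $S/\fn$. It is a directed union of regular local rings finite over $P$, so $B$ is faithfully flat over it. Its $\bx$-adic completion $\Lambda$ is perfectoid. The ring $D=(S_1\otimes_P\Lambda)_\perfd$ maps to $B_0$. By \ref{dis:perfd}(c) and base change, $(g)_\perfd$ kills the kernel of
\[
D\otimes_\Lambda B/\bx B\longrightarrow\prod_\Gamma B/\bx B.
\]
This kernel contains $z\otimes1$. Faithful flatness of $B/\bx B$ over $\Lambda/\bx\Lambda$ gives $(g)_\perfd\, z\subseteq\bx D$. Finally, the $p$-adic completion of $B_0/(g)_\perfd B_0$ is reduced, so $g^{1/k}\in(g)_\perfd B_0+p^lB_0$ for all $k$. Hence $g^{1/k}z$ vanishes in $B_0/\bx B_0=S^+/\bx S^+$, and $g\in\fc$.
\end{proof}

\section{Graded rings}\label{sec:graded}

\begin{notation}\label{not:A}
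Let $(R,\fm)$ be a normal local domain of dimension $d$ with fraction field $K$. Let $A\subseteq K[t,t^{-1}]$ be a normal, finitely generated, graded $R$-algebra with $A_0=R$ and fraction field $K(t)$. We call $A$ \emph{two-sided} if $A_{>0}$ and $A_{<0}$ are both non-zero.

The \emph{vertex} $\fn$ of $A$ is its largest proper homogeneous ideal; let $h$ be its height. If $A$ has no homogeneous unit of non-zero degree, then $\fn=\fm+\bigoplus_{n\neq0}A_n$ and $h=d+1$. Otherwise $\fn=\sqrt{\fm A}$ and $h=d$. Base change to $\widehat R$ preserves this setting, and it does not change the completed local rings at primes containing $\fm$.

Write $A^\GR\subseteq A^+$ for the integral closure of $A$ in $\overline K[t^{\QQ}]$. It is $\QQ$-graded, and it is the union of the normalizations of $A$ in the fields $K'(t^{1/k})$ with $K'/K$ finite. We have $(A^\GR)_0=R^+$. If $A$ is two-sided, then $(A^\GR)_{\ge0}=(A_{\ge0})^\GR$, and likewise in non-positive degrees.
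\end{notation}

\begin{observation}\label{obs:vertex}
A graded $A$-module embeds in its localization at $\fn$, and $A$ is Cohen--Macaulay if $A_\fn$ is. Consider the two smooth maps $\iota,\rho\colon A\to A[u,u^{-1}]$, where $\iota$ is the inclusion and $\rho(a)=au^n$ for $a\in A_n$. A closed subset of $\Spec A$ with the same inverse image under both maps is defined by a homogeneous ideal. Hence it is empty or contains $\fn$.
\end{observation}

\subsection*{Local cohomology}

In this subsection $A$ is two-sided. Write $\fp=\fm+A_{>0}$ and $\fq=\fm+A_{<0}$ for the vertices of $A_{\ge0}$ and $A_{\le0}$. The following replaces \cite[Discussion~3.1]{KK}.

\begin{discussion}\label{dis:split}
Let $M$ be a $\QQ$-graded $A$-module, or a bounded complex of such modules. Since $M/M_{\ge0}$ is $A_{>0}$-power torsion, there is a triangle
\begin{equation}\label{eq:tri}
\RG_\fp(M_{\ge0})\longrightarrow\RG_\fp(M)\longrightarrow\RG_\fm(M)_{<0}.
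\end{equation}
There is a symmetric one for $\fq$. In particular $\HH^i_\fp(M_{\ge0})_n=\HH^i_\fp(M)_n$ for $n\ge0$. Call $M$ \emph{admissible} if
\[
\HH^i_\fp(M)_{\ge0}=0\quad\text{and}\quad\HH^i_\fq(M)_{\le0}=0\quad\text{for all }i.
\]

Let $F$ be the mapping fibre of $\RG_\fp(M)\oplus\RG_\fq(M)\to\RG_\fm(M)$. If $h=d+1$, then $\fp A+\fq A=\fn$ and $\sqrt{\fp A\cap\fq A}=\sqrt{\fm A}$, so $F\simeq\RG_\fn(M)$ by Mayer--Vietoris. If $h=d$, then $\fp A=\fq A=A$, so $F\simeq\RG_\fn(M)[-1]$.

Suppose that $M$ is admissible. For $n<0$ the complex $\RG_\fq(M)_n$ is acyclic, so \eqref{eq:tri} identifies $F_n$ with $\RG_\fp(M_{\ge0})_n$. Likewise $F_n\simeq\RG_\fq(M_{\le0})_n$ for $n>0$, and $F_0\simeq\RG_\fm(M_0)[-1]$. We obtain isomorphisms
\begin{equation}\label{eq:split}
\HH^{d+1-j}_\fp(M_{\ge0})\oplus\HH^{d-j}_\fm(M_0)\oplus\HH^{d+1-j}_\fq(M_{\le0})\xrightarrow{\ \sim\ }\HH^{h-j}_\fn(M)\qquad(j\in\ZZ).
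\end{equation}
The three summands lie in negative, zero and positive degrees respectively. All the maps come from \v Cech complexes, so \eqref{eq:split} is natural in $M$.
\end{discussion}

\begin{lemma}\label{lem:CM}
Let $M$ be $A$ or $A^\GR$. If the left side of \eqref{eq:split} is zero for all $j>0$, then $M$ is admissible and $\HH^i_\fn(M)=0$ for $i<h$. This hypothesis holds for $A^\GR$ when $R$ is complete of mixed characteristic.
\end{lemma}

\begin{proof}
For the first assertion it suffices, by symmetry and \eqref{eq:split}, to show that $\HH^i_\fp(M_{\ge0})_n=0$ for $i>d$ and $n\ge0$. By passing to direct limits we may take $M=A$. Put $B=A_{\ge0}$. The $R$-module $\HH^i_{B_{>0}}(B)_n$ vanishes at the primes of height less than $i$. For $i=1$ this holds because $B\otimes_RK=K[t]$. For $i\ge2$ it holds because the module is $\HH^{i-1}$ of a coherent sheaf on $\Proj B$, whose fibres over these primes have dimension at most $i-2$. Hence $\HH^j_\fm(\HH^i_{B_{>0}}(B)_n)=0$ for $i+j>d$, which gives the required vanishing.

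A Veronese subring of $B$ is the section ring of an ample line bundle on $\Proj B$. So the last assertion follows from Theorem~\ref{thm:bhatt}(a) and (c).
\end{proof}

For a non-zero ideal $\fb\subseteq R$, let $W_\fb$ be the normalized blow-up of $\fb A$ (compare \cite{AH}). Let $A^\fb$ be the \v Cech complex of $\cO_{W_\fb}$ for the affine cover given by generators of $\fb$. It is a graded complex representing $\RG(W_\fb,\cO_{W_\fb})$. We use this notation also for one-sided rings and for $R$. Note that $(A^\fb)_{\ge0}=(A_{\ge0})^\fb$, $(A^\fb)_0=R^\fb$ and $(A^\fb)_{\le0}=(A_{\le0})^\fb$.

\begin{lemma}\label{lem:adm}
Choose $N>0$ such that $A$ is integral over $R[A_N,A_{-N}]$.
\begin{enumerate}
\item If $\fb=A_NA_{-N}\fb'$ for some non-zero ideal $\fb'$ of $R$, then $A^\fb$ is admissible.
\item If $R$ has a dualizing complex and $A_\fn$ is pseudo-rational, then $A$ is admissible.
\end{enumerate}
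\end{lemma}

\begin{proof}
(a) Use generators $fgb'$ with $f\in A_N$, $g\in A_{-N}$ and $b'\in\fb'$. Let $B$ be one of the normal graded rings occurring in the complex. For some such $f$ and $g$ we have $A_N\subseteq fB_0$ and $A_{-N}\subseteq gB_0$. So $B$ is integral over $B_0[f,g]$. If $b\in B_m$ with $m\ge0$, then $b^N/f^m$ is integral over $B_0$, and hence lies in $B$. In particular $\sqrt{A_{>0}B}=\sqrt{fB}$. If $m\geq kN$, then
\[
(b/f^k)^N=(b^N/f^m)f^{m-kN}\in B,
\]
so $b/f^k\in B$. Thus $B_f/B$ lives in negative degrees, and so does $\RG_\fp(B)\simeq\RG_\fm(B_f/B)[-1]$. The argument for $\fq$ is the same.

(b) We use a splitting observed by S.~Kov\'acs \cite{Ko}. Take $\fb$ as in (a), and let $W$ be the base change of $W_\fb$ to $A_\fn$. The composite
\[
\omega_{A_\fn}=\HH^0(W,\omega_W)\longrightarrow\RG(W,\omega^\bullet_W)[-h]\longrightarrow\omega_{A_\fn}
\]
is the identity. By Grothendieck duality, $A_\fn\to(A^\fb)_\fn$ has a left inverse in the derived category. So the graded maps $\HH^i_\fp(A)\to\HH^i_\fp(A^\fb)$ and $\HH^i_\fq(A)\to\HH^i_\fq(A^\fb)$ are injective at $\fn$, and hence injective. Now apply (a).
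\end{proof}

\subsection*{Graded covers}

We no longer assume that $A$ is two-sided. For a related result on $\mathbb N$-graded rings of prime characteristic, see K.~Smith \cite{Sm95}.

\begin{proposition}\label{prop:covers}
Suppose that $R$ is complete of mixed characteristic and that $h=d+1$. Then $\HH^{d+1}_\fn(A^\GR)\to\HH^{d+1}_\fn(A^+)$ is injective.
\end{proposition}

\begin{proof}
After replacing $A$ by its normalization in some $K'(t^{1/k})$, it suffices to show the following: if $\eta\in\HH^{d+1}_\fn(A)$ vanishes in $\HH^{d+1}_\fn(A^+)$, then it vanishes in $\HH^{d+1}_\fn(A^\GR)$. Write $\eta=\sum_{n\ge m}\eta_n$ with $\deg\eta_n=n$. It is enough to show that $\eta_m$ vanishes there, since we can then repeat the argument with $\eta-\eta_m$. Reversing the grading beforehand if necessary, we assume that $A_{>0}\ne0$.

Grade $A[u]$ by $\deg u=-1$. Its degree zero part is $D=\bigoplus_{n\ge0}A_nu^n\simeq A_{\ge0}$. Let $\widehat D$ be the completion of $D$ at its vertex. It is a normal domain of dimension $d+1$; call its fraction field $L$. Put
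\[
T:=A[u]\otimes_D\widehat D\subseteq L[u,u^{-1}].
\]
Since $D\to\widehat D$ is regular, $T$ is normal. So it is a two-sided ring as in Notation~\ref{not:A}, with $T_0=\widehat D$. As $R$ is complete, $T/uT=A$. Hence the vertex of $T$ is the maximal ideal $(\fn,u)T$, which has height $d+2$. Lemma~\ref{lem:CM} gives $\HH^{d+1}_{(\fn,u)}(T^\GR)=0$, and therefore
\begin{equation}\label{eq:inj}
\HH^{d+1}_\fn(T^\GR)\longrightarrow\HH^{d+1}_\fn(T^\GR[1/u])\quad\text{is injective.}
\end{equation}

Let $\iota,\rho\colon A\to T[1/u]$ be as in Observation~\ref{obs:vertex}. We have $\rho(A)\subseteq L$, and $T^\GR[1/u]$ contains every element of $\overline L$ that is integral over $\rho(A)$. So $\rho$ extends to a ring map $A^+\to T^\GR[1/u]$, and thus $\rho(\eta)=0$ in $\HH^{d+1}_\fn(T^\GR[1/u])$. Here $\iota$ and $\rho$ map to the same \v Cech complex, because they differ by units on homogeneous generators of $\fn$. On cochains of degree $n$ we have $\rho=u^n\iota$. By \eqref{eq:inj},
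\begin{equation}\label{eq:rel}
\sum_{n\ge m}u^{n-m}\iota(\eta_n)=0\quad\text{in }\HH^{d+1}_\fn(T^\GR).
\end{equation}

Choose a homogeneous prime $\mathfrak P$ of $T^\GR$ lying over $uT$. Then $T^\GR/\mathfrak P$ is a $\QQ$-graded domain integral over $A$; embed it in $A^+$ over $A$. If $b$ is a homogeneous element of it of degree $r/s$, then $b^st^{-r}$ is algebraic over $K$, so $b\in A^\GR$. We get an $A$-algebra map $T^\GR\to A^\GR$ that sends $u$ to $0$. Applying it to \eqref{eq:rel} shows that $\eta_m$ vanishes in $\HH^{d+1}_\fn(A^\GR)$.
\end{proof}

\section{Theorem~\ref{thm:graded}}

We keep Notation~\ref{not:A}. We first show that each property $\cP$ can be tested with graded objects.

\begin{notation}\label{not:Z}
Define a graded submodule $Z(A)\subseteq\HH^h_\fn(A)$ in three cases.

(I) \emph{$\cP$ is pseudo-rationality.} Then $Z(A)$ is the union over $\fb$ of the kernels of $\HH^h_\fn(A)\to\HH^h_\fn(A^\fb)$. The kernel for a product $\fb\fb'$ contains the kernel for $\fb$.

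(II) \emph{$R$ is complete of characteristic $p$, and $\cP$ is $F$-rationality.} Choose $0\neq c\in R$ with $R[1/c]$ and $A[1/c]$ regular. Replace it by a power that is a completely stable test element for both rings \cite[Theorem~6.1]{HH}. Then $Z(A)$ consists of the $\eta$ with $c^{1/p^e}\eta=0$ in $\HH^h_\fn(A^{1/p^\infty})$ for all $e$.

(III) \emph{$R$ is complete of mixed characteristic, and $\cP$ is $+$-rationality or BCM-rationality.} For the former take $c=1$. For the latter take $0\ne c\in pR$ with $R[1/c]$ and $A[1/c]$ regular. By Proposition~\ref{prop:test}, $\cP$ is $c$-rationality for all local rings of $R$ and $A$ at primes containing $p$. Then $Z(A)$ consists of the $\eta$ with $c^{1/k}\eta=0$ in $\HH^h_\fn(A^\GR)$ for all $k$.

Suitable elements $c$ exist because $A\otimes_RK$ is $K[t]$, $K[t^{-1}]$ or $K[t,t^{-1}]$. We use one $c$ for $A$, $A_{\ge0}$ and $A_{\le0}$. Define $Z(R)\subseteq\HH^d_\fm(R)$ in the same way, using $R^\fb$, $R^{1/p^\infty}$ or $R^+$. Then $R$ has $\cP$ if and only if it is Cohen--Macaulay and $Z(R)=0$.
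\end{notation}

\begin{proposition}\label{prop:crit}
In each of the three cases, the following conditions are equivalent.
\begin{enumerate}
\item $A$ has $\cP$.
\item $A_\fn$ has $\cP$.
\item $A$ is Cohen--Macaulay and $Z(A)=0$.
\end{enumerate}
The equivalence of (a) and (b) does not require $R$ to be complete.
\end{proposition}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from the definitions and Observation~\ref{obs:vertex}.

\underline{Case (I)}: Assume (c). By duality, $\HH^0(W_\fb,\omega_{W_\fb})\to\omega_A$ is surjective at $\fn$. The locus where it is not surjective commutes with smooth base change, so it is empty by Observation~\ref{obs:vertex}. Let $V$ be the local ring of a prime divisor over $A$. We must show that $\omega_A\subseteq\omega_V$.

If $K\subseteq V$, then $V$ is a localization of $A$ and we are done. Otherwise $V_0=V\cap K$ is a discrete valuation ring; let $\varpi$ be a uniformizer. The residue field extension of $V_0\subseteq V$ has transcendence degree at most one. By the dimension formula, $V_0$ is therefore a prime divisor over $R$. So it is a local ring of the normalized blow-up of some $\fb\subseteq R$. The corresponding localization of $W_\fb$ is $\Spec B$, where $B\subseteq V$ is the normalization of the ring $V_0A$. Hence $\omega_A\subseteq\omega_B$. Now $B$ is spanned over $V_0$ by the monomials $\varpi^it^n$ with $(i,n)$ in a finitely generated saturated submonoid of $\ZZ^2$. Such a two-dimensional toric ring has rational singularities \cite[(10.4), (11.3)]{Ka}, so it is pseudo-rational \cite[p.~103]{LT}. Thus $\omega_B\subseteq\omega_V$.

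\underline{Case (II)}: Condition (c) says that $A_\fn$ is Cohen--Macaulay and that zero is tightly closed in its top local cohomology. This is (b). The non-$F$-rational locus is closed and commutes with smooth base change \cite{Ve}, so (b) implies (a) by Observation~\ref{obs:vertex}.

\underline{Case (III)}: If $h=d+1$, then (c) implies (b) by Proposition~\ref{prop:covers}. If $h=d$, we claim that (c) implies that $A_Q$ is $c$-rational for every maximal ideal $Q\supseteq\fn$. By Lemma~\ref{lem:local}, this again gives (b).

To prove the claim, let $f\in A_N$ be a unit with $N>0$. Then $A^\GR=R^+[f^\QQ]$, and $Q$ contains $J=(\fm,\phi)$ for a monic polynomial $\phi\in R[f]$ with unit constant term. For $M=A$ or $A^\GR$ we have $M=M'\otimes_RR[f,f^{-1}]$, where $M'=\bigoplus_{0\le n<N}M_n$. So
\[
\HH^{d+1}_J(M)=\HH^d_\fm(M')\otimes_R\bigl(R[f]_\phi/R[f]\bigr).
\]
The second factor is a free $R$-module. Hence, by (c), no non-zero element of $\HH^{d+1}_J(A)$ is killed in $\HH^{d+1}_J(A^\GR)$ by all the $c^{1/k}$. Since $\HH^{d+1}_Q$ is a direct summand of $\HH^{d+1}_J$ on $A$-modules, it remains to see that $\HH^{d+1}_J(A^\GR)\to\HH^{d+1}_J(A^+)$ is injective.

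It suffices to check this with $R^+[s,s^{-1}]$ in place of $A^\GR$, where $s=f^{1/k}$. Choose a finite normal extension $(R_1,\fm_1)$ of $R$ over which $\phi$ splits as a polynomial in $s$. On $R_1[s]$-modules, $\HH^{d+1}_J$ is a direct sum of functors $\HH^{d+1}_{(\fm_1,s-\alpha)}$ with $\alpha$ a unit of $R_1$; these are unaffected by inverting $s$. Apply Proposition~\ref{prop:covers} to $R_1[s]$, graded so that $s-\alpha$ has degree one. The claim follows, because $R^+[s]$ is a direct summand of $R^+[(s-\alpha)^{\QQ_{\ge0}}]$ as an $R_1[s]$-module.

Finally assume (b), with $R$ not necessarily complete. Let $Q$ be a prime containing $p$, and $Q^*\subseteq\fn$ the prime generated by its homogeneous elements. By Lemma~\ref{lem:local}, $A_{Q^*}$ is $c$-rational. If $Q\ne Q^*$, invert the homogeneous elements outside $Q$ and complete the degree zero part. The resulting ring is as in Notation~\ref{not:A} and has a homogeneous unit of non-zero degree. In it, $Q^*$ generates the vertex and $Q$ generates a maximal ideal. The completed local rings at these two primes are unchanged. By (b)$\Rightarrow$(c), the claim and Lemma~\ref{lem:local}, $A_Q$ is $c$-rational.
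\end{proof}

\begin{lemma}\label{lem:Z}
If $A$ is two-sided and admissible, then \eqref{eq:split} with $j=0$ restricts to an isomorphism
\[
Z(A_{\ge0})\oplus Z(R)\oplus Z(A_{\le0})\simeq Z(A).
\]
\end{lemma}

\begin{proof}
In case (I) let $M=A^\fb$, with $\fb$ as in Lemma~\ref{lem:adm}(a); such ideals suffice to compute $Z$. In case (II) let $M=A^{1/p^\infty}$, which is a direct limit of copies of $A$ with rescaled gradings. In case (III) let $M=A^\GR$. In each case $M$ is admissible, in the last one by Lemma~\ref{lem:CM}. Moreover $M_{\ge0}$, $M_0$ and $M_{\le0}$ are the objects that define $Z(A_{\ge0})$, $Z(R)$ and $Z(A_{\le0})$. The lemma follows from the naturality of \eqref{eq:split}, applied to $A\to M$ and to multiplication on $M$ by the roots of $c$, which have degree zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Let $K$ be the fraction field of $A_0$. Every non-zero homogeneous element divides a non-zero element of $A_0$. So, after rescaling the degrees, $A\otimes_{A_0}K=K[t,t^{-1}]$.

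Fix a prime $\fm$ of $A_0$, of positive residue characteristic unless $\cP$ is pseudo-rationality. It suffices to show that $A$ has $\cP$ at all primes over $\fm$ if and only if its three subrings do. Localize, so that $(R,\fm)=A_0$ is local. The normalization of $A$ is graded, and its non-negative and non-positive parts are the normalizations of $A_{\ge0}$ and $A_{\le0}$. Since normality can be checked at the vertex, either condition makes all four rings normal. Unless $\cP$ is pseudo-rationality, it depends only on completed local rings, and we replace $R$ by $\widehat R$. We are now in one of the cases of Notation~\ref{not:Z}. By Proposition~\ref{prop:crit}, each of the four rings has $\cP$ at all primes over $\fm$ if and only if it is Cohen--Macaulay and its module $Z$ is zero.

Suppose that $A$ has $\cP$. Then $A_\fn$ is pseudo-rational by Remark~\ref{rem:known} and Theorem~\ref{thm:bhatt}(b). So $A$ is admissible by Lemma~\ref{lem:adm}(b). The three subrings are Cohen--Macaulay by \eqref{eq:split}, and their modules $Z$ vanish by Lemma~\ref{lem:Z}.

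Conversely, suppose that the three subrings have $\cP$. Then $A$ is admissible and Cohen--Macaulay by Lemma~\ref{lem:CM}, and $Z(A)=0$ by Lemma~\ref{lem:Z}.
\end{proof}

\section{Theorem~\ref{thm:rees}}

\begin{lemma}\label{lem:poly}
A domain $R$ has $\cP$ if and only if $R[t]$ does.
\end{lemma}

\begin{proof}
As in the preceding proof, we reduce to one of the cases of Notation~\ref{not:Z}, with $A=R[t]$. Then $\HH^{d+1}_\fn(A)=\bigoplus_{n<0}\HH^d_\fm(R)t^n$. Further, $A^\fb=R^\fb[t]$, $A^{1/p^\infty}=R^{1/p^\infty}[t^{1/p^\infty}]$ and $A^\GR=R^+[t^{\QQ_{\ge0}}]$. Hence $Z(A)=\bigoplus_{n<0}Z(R)t^n$, and Proposition~\ref{prop:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rees}]
By Theorem~\ref{thm:graded}, $\Rees'$ has $\cP$ if and only if $\Rees$, $R$ and $R[t^{-1}]$ do. By Lemma~\ref{lem:poly}, the last two conditions are equivalent.
\end{proof}

\begin{remark}
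There is an ideal $I$ in a ring $R$ that is not $F$-rational for which $R[It]$ is $F$-rational \cite[Example~3.9]{HWY}. So the condition on $R$ is needed in Theorem~\ref{thm:rees}. In Theorem~\ref{thm:graded}, the ring $R[It]$ shows that degrees of both signs are needed, and $\bigoplus_{n\in\ZZ}I^{|n|}t^n$ shows that the condition on $A_0$ is needed.
\end{remark}

Let $A$ be a $\ZZ^r$-graded domain, finitely generated over $A_0$, and let $\sigma_A$ be the cone spanned by the degrees of its non-zero homogeneous elements. For a rational polyhedral cone $\sigma\subseteq\sigma_A$, the subring $A_\sigma=\bigoplus_{n\in\sigma}A_n$ is finitely generated, and its degrees span $\sigma$.

\begin{corollary}\label{cor:fan}
Let $\Sigma$ be a finite rational fan with support $\sigma_A$. Then $A$ has $\cP$ if and only if $A_\sigma$ has $\cP$ for every $\sigma\in\Sigma$ that meets the relative interior of $\sigma_A$. In particular, for non-zero ideals $J_1,\dots,J_r$ of a domain $R$, the ring $R[J_1t_1,\dots,J_rt_r,t_1^{-1},\dots,t_r^{-1}]$ has $\cP$ if and only if $R[J_it_i\mid i\in E]$ has $\cP$ for every $E\subseteq\{1,\dots,r\}$.
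\end{corollary}

\begin{proof}
Choose integral linear forms $\ell_1,\dots,\ell_s$ such that $\sigma_A$ and all cones of $\Sigma$ are defined by sign conditions on them. A \emph{cell} is a non-empty set obtained by prescribing the sign ($+$, $0$ or $-$) of each $\ell_i$. If $\ell_i$ takes both signs on a cone $\tau$, it cuts $\tau$ into three cones whose relative interiors partition that of $\tau$. By Theorem~\ref{thm:graded}, $A_\tau$ has $\cP$ if and only if the three corresponding subrings do. Let $\sigma$ be $\sigma_A$ or a cone of $\Sigma$, and cut by each form in turn. We find that $A_\sigma$ has $\cP$ if and only if $A_\tau$ does for every closure $\tau$ of a cell in the relative interior of $\sigma$. The first assertion follows, since the relative interiors of the stated cones partition that of $\sigma_A$. For the second, take the fan of coordinate orthants and use Lemma~\ref{lem:poly}.
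\end{proof}

\begin{corollary}\label{cor:gr}
Let $(R,\fm)$ be a local domain of mixed characteristic $(0,p)$, and $(I_n)$ a noetherian filtration with $p\in I_1\subseteq\fm$. If $G=\bigoplus_{n\geq 0}I_n/I_{n+1}$ is $F$-rational, then $R$, $\Rees$ and $\Rees'$ are BCM-rational.
\end{corollary}

\begin{proof}
Since $G=\Rees'/(t^{-1})$, the local ring of $\Rees'$ at its vertex is normal. It is BCM-rational by the deformation theorem \cite[Proposition~3.4]{MS}. Apply Proposition~\ref{prop:crit} and Theorem~\ref{thm:rees}.
\end{proof}

\begin{example}
Let $R=\ZZ_p[[y,z]]/(p^2+y^3+z^5)$ with $p\ge7$. Let $I_n$ be generated by the monomials $p^iy^jz^k$ with $15i+10j+6k\ge n$. Then $G=\mathbb F_p[x,y,z]/(x^2+y^3+z^5)$ is $F$-rational, so $\bigoplus_{n\ge0}I_nt^n$ is BCM-rational. This ring contains no field and is not generated in degree one.
\end{example}

The last corollary is \cite[Theorem~3.1]{HWY} in mixed characteristic. Its proof adapts the one in \cite[Section~4]{KK}.

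\begin{corollary}\label{cor:dimtwo}
Let $(R,\fm)$ be a two-dimensional BCM-rational (respectively, $+$-rational) local ring of mixed characteristic. Let $I$ be an integrally closed $\fm$-primary ideal with a reduction $(f_1,f_2)$. Then $R[It]$ is BCM-rational (respectively, $+$-rational).
\end{corollary}

\begin{proof}
Put $A=R[It,t^{-1}]$. As $R$ is pseudo-rational, $I^2=(f_1,f_2)I$ and $R[It]$ is normal and Cohen--Macaulay \cite[Section~5]{LT}, \cite[Example~(3)]{Li}. So $A$ is normal, and it is admissible and Cohen--Macaulay by Lemma~\ref{lem:CM}. By Proposition~\ref{prop:crit} and Theorem~\ref{thm:rees} it suffices to treat $A_\fn$. We may therefore assume that $R$ is complete, and we show that $Z(A)=0$.

Otherwise $Z(A)$ contains a non-zero homogeneous class killed by $\bx=(f_1t,f_2t,t^{-1})$. It is represented by some $at^k\notin\bx$ and has degree $k-1$. Since $I^2=(f_1,f_2)I$, we have $k\in\{0,1\}$. By Lemma~\ref{lem:Z}, $Z(A)_0=Z(R)=0$, so $k=0$. The lower local cohomology of $A^\GR$ vanishes, so $A^\GR/\bx A^\GR$ embeds in $\HH^3_\fn(A^\GR)$. Hence $c^{1/n}a\in(\bx A^\GR)_0$ for all $n$. This ideal of $R^+$ is integral over $IR^+$, so $a\in\overline I=I\subseteq t^{-1}A$. This contradicts $a\notin\bx$.
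\end{proof}

\end{document}
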